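\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Prob}{\mathsf{P}}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Shrinking targets in the quadratic family]{Hausdorff dimension and shrinking targets in the whole quadratic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $T_a(x) = 1 - ax^2$. For the parameters of Benedicks and
  Carleson, Persson proved that
  \[
  \dimh \{\, y : |T_a^n(x) - y| < n^{-\alpha} \text{ infinitely often}
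  \,\} = \frac{1}{\alpha}, \qquad \alpha \geq 1,
  \]
  for almost every $x$. We characterise the parameters in $[0,2]$ for
  which this is true: the attractor must be a cycle of intervals, and
  a recurrence exponent $\beta(a) \in [0,1]$ must equal $1$.

  Whenever the attractor is a cycle of intervals, we prove a
  zero--full law for Hausdorff measures, valid up to a fixed set of
  dimension at most $\frac12$. No invariant probability measure and no
  mixing are assumed. In particular, the dimension above is
  $\beta(a)/\alpha$ when $\beta(a) \leq \alpha \leq 2\beta(a)$. Every
  value of $\beta(a)$ occurs, and the exceptional set cannot be
  omitted.
\end{abstract}

\maketitle

\section{Introduction}

Given a map $T$ of an interval and radii $r_n \searrow 0$, the points
$y$ for which the orbit of $x$ hits the shrinking target $B(y,r_n)$
infinitely often form the set
\[
E(x,r_n) = \limsup_n B(T^n(x), r_n).
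\]
We write $E_\alpha(x)$ when $r_n = n^{-\alpha}$. The obvious covers
give $\dimh E_\alpha(x) \leq 1/\alpha$, and one asks what the
dimension is for a typical $x$.

Fan, Schmeling and Troubetzkoy \cite{fst} answered this for Gibbs
measures of the doubling map. Liao and Seuret \cite{ls} treated
expanding Markov maps, and Persson and Rams \cite{pr} studied
piecewise expanding maps without a Markov partition. Persson
\cite{persson} estimated the dimension under summable decay of
correlations. For the quadratic maps $T_a(x) = 1 - ax^2$, with $a$ in
the set $\Delta$ of Benedicks and Carleson, he obtained
\begin{equation} \label{eq:persson}
  \dimh \bigcap_i E_\alpha(x_i) = \frac{1}{\alpha}, \qquad \alpha \geq 1,
\end{equation}
for all points $x_1, x_2, \ldots$ from a set of full Lebesgue
measure. Later, Daviaud \cite{daviaud} obtained the dimension
$1/\alpha$ for exact dimensional measures with a summable rate of
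mixing, when $1/\alpha$ is at most the dimension of the measure. For
independent centres, see \cite{jjms, jms}.

These dynamical results all start from an invariant probability
measure. However, a quadratic map can be transitive on an interval
without having an absolutely continuous invariant probability measure
(Johnson \cite{johnson}), and even without any limit distribution for
typical orbits (Hofbauer and Keller \cite{hk}). In this paper we drop
all statistical assumptions, as well as all assumptions on the
critical orbit.

We attach an exponent $\beta(a)$ to every parameter for which the
attractor is a cycle of intervals. Theorem~\ref{the:dimension} says
that $\dimh E_\alpha(x) = \min\{1, \beta(a)/\alpha\}$, apart from a
possible contribution from a set of dimension at most $\frac12$. It
follows from an exact series test for Hausdorff measures
(Theorem~\ref{the:measure}), and it leads to a necessary and
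sufficient condition for \eqref{eq:persson} in the whole family
(Corollary~\ref{cor:iff}). The condition holds whenever there is an
absolutely continuous invariant probability measure, a case which is
also within reach of standard inducing arguments. Among the
topologically mixing maps without such a measure, some satisfy the
condition and some do not (Theorem~\ref{the:examples}).

The difficulty lies in the upper bound. A typical orbit may spend
nearly all its time following the critical orbit, and the critical
orbit may be dense. We show that the time is lost in cascades of
central returns, and that these take place in a thin set
(Section~\ref{sec:exceptional}). When repetitions inside cascades are
not counted, the return time of a suitable induced map becomes
integrable (Section~\ref{sec:lemmaproof}). Both steps use Lyubich's
decay of geometry \cite{lyubich94}. The second is a random walk on the
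levels of the principal nest, in the spirit of \cite{bkns, js,
  lyubich94}. That cascades are the obstruction to a finite invariant
measure is known from the work of Martens and Nowicki \cite{mn}. The
theorems are deduced in Section~\ref{sec:theoremproofs}, and the
examples are built in Section~\ref{sec:examples}.

\section{Definitions and main results} \label{sec:main}

\subsection{The exponent $\boldsymbol{\beta(a)}$}

Let $\mathscr{I}$ be the set of $a \in [0,2]$ such that all periodic
orbits of $T = T_a$ are repelling and $T$ is at most finitely
renormalisable. Lebesgue measure is denoted by $|\cdot|$, and ``almost
every'' refers to it. We use the following standard facts, see
\cite{dmvs}.

If $a \notin \mathscr{I}$, almost every orbit converges to a periodic
orbit or to a solenoidal attractor. If $a \in \mathscr{I}$, there is a
cycle of compact intervals $A$, with $0$ in its interior, such that
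finitely many forward images of any non-trivial compact subinterval
cover $A$. In this case, by Ma\~n\'e's theorem, $T$ expands uniformly
along orbits which avoid a given neighbourhood of $0$, and the measure
of the points which avoid it for $n$ steps is exponentially small. In
particular, almost every orbit accumulates at $0$.

\begin{lemma} \label{lem:sigmafinite}
  If $a \in \mathscr{I}$, then $T$ has a conservative and ergodic
  $\sigma$-finite invariant measure $\mu$, equivalent to Lebesgue
  measure on $A$.
\end{lemma}

Such measures for unimodal maps go back to Hofbauer and Keller and to
Martens, see \cite{abj, dmvs}. The lemma comes out of our construction
in Section~\ref{sec:lemmaproof}. The measure $\mu$ is, up to a
constant factor, the only absolutely continuous $\sigma$-finite
invariant measure on $A$ \cite[Section~1.5]{aaronson}.

\begin{definition}
  Take a set $Y$ with $0 < \mu(Y) < \infty$ and put
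  \[
  K(x,N) = \# \{\, n \leq N : T^n(x) \in Y \,\}, \qquad \beta(a) =
  \limsup_{N \to \infty} \frac{\log K(x,N)}{\log N}.
  \]
  A sequence $u_n \searrow 0$ is \emph{$T$-divergent} if $\sum_n u_n
  1_Y(T^n x) = \infty$ for almost every $x$, and \emph{$T$-convergent}
  if this sum is finite for almost every $x$.
\end{definition}

We have $|K(Tx,N) - K(x,N)| \leq 1$. By ergodicity and summation by
parts, $\beta(a)$ is therefore the same for almost all $x$, and every
sequence $u_n \searrow 0$ is either $T$-divergent or
$T$-convergent. By Hopf's ratio ergodic theorem, nothing depends on
the choice of $Y$. The sequence $n^{-t}$ is $T$-divergent for $t <
\beta(a)$ and $T$-convergent for $t > \beta(a)$.

\subsection{Hausdorff measure and dimension}

By a \emph{gauge} we mean a continuous increasing function $\varphi$
such that $\varphi(0) = 0$ and $\varphi(r)/r$ is non-increasing. The
choice $\varphi(r) = r$ gives Lebesgue measure.

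\begin{theorem} \label{the:measure}
  For every $a \in \mathscr{I}$ there is a set $Z$ with $\dimh Z \leq
  \frac12$ such that the following holds for every sequence $r_n
  \searrow 0$ and every gauge $\varphi$.
  \begin{enumerate}
  \item If $\varphi(r_n)$ is $T$-convergent, then
    $\mathscr{H}^\varphi(E(x,r_n) \setminus Z) = 0$ for almost every
    $x$.
  \item If $\varphi(r_n)$ is $T$-divergent, then for almost every $x$
    we have $\mathscr{H}^\varphi(E(x,r_n) \cap O) =
    \mathscr{H}^\varphi(O)$ for all open intervals $O \subset A$.
  \end{enumerate}
\end{theorem}

\begin{theorem} \label{the:dimension}
  Let $a \in \mathscr{I}$ and $\beta = \beta(a)$. There is a set $G
  \subset [-1,1]$ of full measure such that for all $\alpha > 0$ and
  any finitely or countably many points $x_i \in G$,
  \[
  \min \Bigl\{ 1, \frac{\beta}{\alpha} \Bigr\} \leq \dimh \bigcap_i
  E_\alpha(x_i) \leq \min \biggl\{ 1, \frac{1}{\alpha}, \max \Bigl\{
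  \frac{\beta}{\alpha}, \frac12 \Bigr\} \biggr\}.
  \]
  In particular, the dimension is $\min\{1, \beta/\alpha\}$ if $\alpha
  \leq 2\beta$ or if $\beta = 1$.
\end{theorem}

The upper bounds come from the next lemma. It says that away from $Z$,
the first $N$ balls can be replaced by about $K(x,N)$ balls.

\begin{lemma} \label{lem:main}
  Let $a \in \mathscr{I}$. There are a set $Z$ with $\dimh Z \leq
  \frac12$ and countably many sets $\Omega$ which cover $[-1,1]
  \setminus Z$, with the following property. For each $\Omega$ and
  almost every $x$ there are points $y_i$ and integers $m_i$ such that
  $\# \{\, i : m_i \leq N \,\} = O(K(x,N))$ and
  \[
  E(x,r_n) \cap \Omega \subset \limsup_i B(y_i, 2r_{m_i})
  \]
  for every sequence $r_n \searrow 0$.
\end{lemma}

\subsection{Applications}

\begin{corollary} \label{cor:iff}
  Let $a \in [0,2]$. If $a \in \mathscr{I}$ and $\beta(a) = 1$, then
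  \eqref{eq:persson} holds for all points $x_i$ from a set of full
  measure. In all other cases, $\dimh E_1(x) < 1$ for almost every
  $x$.
\end{corollary}

\begin{corollary} \label{cor:acip}
  Let $a \in \mathscr{I}$. If $T_a$ has an absolutely continuous
  invariant probability measure, then $\beta(a) = 1$, and for all $r_n
  \searrow 0$ and all gauges $\varphi$ we have, for almost every $x$,
  \[
  \mathscr{H}^\varphi(E(x,r_n)) = \begin{cases} 0 & \text{if } \sum
    \varphi(r_n) < \infty, \\ \mathscr{H}^\varphi(A) & \text{if } \sum
    \varphi(r_n) = \infty. \end{cases}
  \]
  If there is no such measure, this law fails already for $\varphi(r)
  = r$.
\end{corollary}

The first case of Corollary~\ref{cor:acip} includes all $a \in \Delta$
\cite{young}, and almost every parameter without an attracting cycle
\cite{lyubich02}.

\begin{theorem} \label{the:examples}
  Among the parameters $a \in \mathscr{I}$ for which $T_a$ is
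  topologically mixing on $[1-a,1]$ and has no absolutely continuous
  invariant probability measure, there is
  \begin{enumerate}
  \item for each $\beta \in [0,1]$, one with $\beta(a) = \beta$,
  \item one with $\beta(a) = 0$ such that, for some $\alpha > 0$, we
    have $\dimh E_\alpha(x) > 0$ for almost every $x$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  By (ii), the set $Z$ cannot be omitted from
  Theorem~\ref{the:measure}. We do not determine $\dimh (E_\alpha(x)
  \cap Z)$, and we do not claim that $\frac12$ is the best
  constant. For solenoidal attractors we only show that
  \eqref{eq:persson} fails.
\end{remark}

\section{Further definitions} \label{sec:further}

Fix $a \in \mathscr{I}$. We let $T$ act on $[-b,b] \supset [-1,1]$,
where $-b$ is the negative fixed point.

\subsection{Induced maps} \label{sec:induced}

By an \emph{induced map} we mean a map $F = T^R$ on an open interval
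$J \subset A$ of the following kind. Up to a null set, $J$ is
partitioned into at least two intervals, on each of which $R \geq 1$
is constant and $F$ is a diffeomorphism onto $J$. Moreover, the
branches of all iterates $F^j = T^{R_j}$ have uniformly bounded
distortion.

The domains of these branches shrink exponentially, and $F$ has an
ergodic invariant probability measure $\nu$ with density bounded away
from $0$ and $\infty$. The measure $\mu_F = \sum_{n \geq 0} T^n_*
(\nu|_{\{R > n\}})$ is $T$-invariant and equivalent to Lebesgue
measure on $A$. Birkhoff's theorem gives, for each Borel set $Y$,
\begin{equation} \label{eq:birkhoff}
  \frac1j \, \# \{\, n < R_j(x) : T^n(x) \in Y \,\} \to \mu_F(Y)
  \qquad \text{for almost every } x \in J.
\end{equation}
Hence $\mu_F$ is conservative and ergodic. If $0 < \mu_F(Y) < \infty$
for some $Y$, then $\mu_F$ is $\sigma$-finite, because the sets
$T^{-n}(Y)$ cover almost all of $A$.

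If $0$ is not recurrent, the first return map to a suitable small
interval around $0$ is an induced map by the Koebe principle, and $R$
is integrable by Ma\~n\'e's theorem. Then $\mu$ is finite, and
Lemmata~\ref{lem:sigmafinite} and \ref{lem:main} hold with $Z =
\emptyset$, $y_i = T^i(x)$ and $m_i = i$. \emph{Until the end of
Section~\ref{sec:lemmaproof} we therefore assume that $0$ is
recurrent.}

\subsection{Pull-backs and Poincar\'e measure}

Let $I = (\xi,\zeta)$ and $T^n(x) \in I$. The \emph{pull-back} of $I$
along this orbit consists of the components $I_j \ni T^j(x)$ of
$T^{-(n-j)}(I)$, $0 \leq j \leq n$. We use the same word for $I_0$. A
\emph{fold} is a time $j < n$ with $0 \in I_j$. For $B \subset I$ put
\[
\pi_I(B) = \min \biggl\{ 1, \int_B \Bigl( \frac{1}{x-\xi} +
\frac{1}{\zeta-x} \Bigr) \, \mathrm{d}x \biggr\}.
\]
For $B \subset I' \subset I$ we have
\begin{equation} \label{eq:nested}
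  |B| \leq \pi_I(B) |I|, \qquad \pi_I(B) \leq \pi_I(I') \, \pi_{I'}(B).
\end{equation}
For the second inequality, M\"obius invariance lets us take $I =
(-1,1)$ and $I' = (-t,t)$. The ratio of the two densities is then at
most $t \leq \pi_I(I')$. Moreover, with $B_0 = I_0 \cap T^{-n}(B)$,
\begin{equation} \label{eq:pull}
  \pi_{I_0}(B_0) \leq \begin{cases} \pi_I(B) & \text{if there is no
      fold,} \\ 10 \, \pi_I(B)^{1/2} & \text{if there is at most one
      fold,} \\ 100 \, \pi_I(B)^{1/4} & \text{if there are at most two
      folds.} \end{cases}
\end{equation}
The first line is the expansion of cross-ratios by maps with negative
Schwarzian derivative. For a single folding step, rescale $I_0$ to
$(-1,1)$ and use $u = x^2$ as the coordinate in the image. If $p =
\pi_I(B) \leq \frac12$, then $\int_B (1-u)^{-1} \, \mathrm{d}u \leq
p$. Splitting at $u = p$ gives $2 \int_{B \cap [0,1)} u^{-1/2}
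(1-u)^{-1} \, \mathrm{d}u \leq 10 \sqrt{p}$, which proves the other
two lines.

\subsection{The principal nest}

Let $q$ be the orientation reversing fixed point of the last
renormalisation of $T$. Let $I^0$ be the open interval between $q$ and
$-q$, and let $I^{m+1} \ni 0$ be the central domain of the first
return map to $I^m$. The orbit of $\partial I^m$ never enters
$I^m$. Hence the other return domains, and all domains of first
landing, are mapped diffeomorphically onto $I^m$.

Let $m(1) < m(2) < \cdots$ be those $m$ for which the first return of
$0$ to $I^{m-1}$ is not in $I^m$. Put
\[
U_k = I^{m(k)}, \quad V_k = I^{m(k)+1}, \quad L_k = m(k+1) - m(k),
\quad \lambda_k = \pi_{U_k}(V_k).
\]
The sequence $m(k)$ is infinite, and the theorem on decay of geometry
\cite{lyubich94, shen} states that $|V_k|/|U_k| \to 0$
exponentially. We only use that $\lambda_k \to 0$, and we consider
only large $k$. Put $\ell_k = \log(1/\lambda_k)$ if $L_k \geq 2$, and
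$\ell_k = 0$ if $L_k = 1$.

Let $g_k = T^{t_k} \colon V_k \to U_k$ be the central branch. The
intervals $T^j(V_k)$, $0 \leq j < t_k$, are the \emph{floors} of level
$k$. The two components of $U_k \setminus \overline{V}_k$ are the
\emph{sides} of $U_k$. The \emph{exit time} of $x \in U_k$ is the
least $i \geq 0$ with $g_k^i(x) \notin V_k$. The orbit up to that
moment is a \emph{$k$-cascade}, and its last point is denoted by
$e_k(x)$. The critical point has exit time $L_k$, and $U_{k+1}$ is the
set of points with exit time at least $L_k$. Thus a cascade which
starts outside $U_{k+1}$ avoids $U_{k+1}$.

A first return to $U_{k+1}$ is \emph{short} if it is a single
application of $g_k$, \emph{central} if it starts in $V_{k+1}$, and
\emph{long} otherwise. A long or central return consists of a
$k$-cascade of $L_k$ steps, followed by a first landing in $U_{k+1}$.

\begin{lemma} \label{lem:nest}
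  Let $S$ be a side of $U_k$.
  \begin{enumerate}
  \item The pull-back of $S$ along a $k$-cascade has at most one fold,
    and none if the cascade avoids $U_{k+1}$.
  \item If $x \in S$ first visits $U_{k+1}$ at time $n$, then the
    pull-back of $U_k$ from time $n$ has no fold and lies in $S$.
  \item If $L_k \geq 2$, then $\pi_{V_k}(U_{k+1}) \leq 10
    \sqrt{\lambda_k}$. In all cases $e^{\ell_k} \pi_{U_k}(U_{k+1})
    \leq 10 \sqrt{\lambda_k}$.
  \item Let $L_k \geq 2$, and let $S^+ \supset S$ be a component of
    $U_k \setminus g_k^{-1}(\overline{V}_k)$. If $X^+ \subset V_k$ is
    the pull-back of $S^+$ along a $k$-cascade, and $B_0 \subset X^+$
    corresponds to $B \subset S$, then
    \[
    \pi_{X^+}(B_0) \leq C \bigl( e^{\ell_k} \pi_{U_k}(B) \bigr)^{1/4}
    \]
    with an absolute constant $C$.
  \item A long or central branch of $U_{k+1}$ has the form $h \circ
    T$, where $h$ extends to a diffeomorphism onto $U_k$.
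  \end{enumerate}
\end{lemma}

\begin{proof}
  The pull-back of $S$ by $g_k^i$ consists of points with exit time
  $i$, so it can contain $0$ only if $i = L_k$. This gives (i). In
  (ii), the last return to $U_k$ is not central, and all cascades
  before time $n$ avoid $U_{k+1}$. Non-central return domains lie in
  sides, so (ii) follows from (i) by backward induction. The same
  argument gives (v). If $L_k \geq 2$, then $U_{k+1} \subset
  g_k^{-1}(V_k)$, and (iii) follows from \eqref{eq:pull} and
  \eqref{eq:nested}.

  In (iv), the symmetric interval $g_k^{-1}(V_k)$ has length at most
  $|V_k|/2$. Comparing densities, we get $\pi_{S^+}(B) \leq C
  \lambda_k^{-1} \pi_{U_k}(B)$. The pull-back of $S^+$ by $g_k^i$
  consists of points with exit time $i$ or $i+1$. Hence there are at
  most two folds, and \eqref{eq:pull} applies.
\end{proof}

Put $\delta_k = 2/|g_k''(0)|$. Let $g$ denote $g_k$ in the
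\emph{normalised coordinate} $z = \pm x/\delta_k$, with the sign
chosen so that $g''(0) = 2$. By (v) and the Koebe principle, $g(z) =
H(z^2)$ with $H' = 1 + o(1)$ and $z^2 H''(z^2) = o(1)$ as $k \to
\infty$. So for large $k$,
\begin{equation} \label{eq:quadratic}
  1.9 \leq g'' \leq 2.1.
\end{equation}

\section{The exceptional set} \label{sec:exceptional}

In this section $s \in (\frac12, 1)$, and constants may depend on $s$.
The first case in the next proof is a simple form of Yoccoz's estimate
for almost parabolic maps.

\begin{lemma} \label{lem:cascade}
  Let $X_1, X_2, \ldots \subset V_k$ be the successive pull-backs of a
  side by $g_k$ along a cascade. Then $\sum_i (|X_i|/|V_k|)^s \leq C
  \log(1/\lambda_k)$.
\end{lemma}

\begin{proof}
  We work in the normalised coordinate, where $V_k = (-w,w)$, $U_k =
  (-u,u)$ and $g(w) = u \geq 3w$.

  Suppose first that $g$ has no fixed point, so that $g(z) > z$. No
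  exit time exceeds $L_k$. We may assume that $L_k \geq 2$, and then
  $1.05 w^2 \geq u - w$ gives $w \geq 1$. For $i < L_k$ we have $X_i =
  \pm (p_i, p_{i-1})$, where $p_0 = w$, $p_i > 0$ and $g(p_i) =
  p_{i-1}$. If $g(z) - z$ is minimal at $z_0$, then $|X_i| = g(p_i) -
  p_i \geq 0.9 (p_i - z_0)^2$. The $X_i$ are disjoint, so at most $C(1
  + t^{-1/2})$ of them have length in $[t,2t]$. Summing over dyadic $t
  \leq 2w$ gives $\sum |X_i|^s \leq C w^s$.

  Suppose instead that $g$ has a largest fixed point $z_*$. Then
  $g'(z_*) \geq 1$, so $z_* > 0$. Since $0$ exits, $[-z_*,z_*]$ is not
  invariant, and $g(0) = -c$ with $c > z_*$. Therefore $1.05 z_*^2 > 2
  z_*$, and $|g'| > 3$ on $\{|z| \geq z_*\}$. Let $p \in (z_*,c)$
  satisfy $g(p) = c$. For $|z| < p$,
  \[
  c^2 - g(z)^2 = (g(z) - g(0)) (g(p) - g(z)) \leq 1.05^2 z^2 (c^2 -
  z^2),
  \]
  so $g$ expands the metric $|\mathrm{d}z|/\sqrt{c^2-z^2}$ there by a
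  factor of at least $1.8$.

  No $X_i$ contains $\pm z_*$. Hence, for some $j$, the first $j$ of
  the intervals $X_i, X_{i-1}, \ldots, X_1$ lie in $(-z_*,z_*)$ and
  the others lie outside. Thus $|g^j(X_i)| \leq 2u \cdot
  3^{j-i}$. There is at most one fold, and an interval $I \subset
  [-c,c]$ has length at most $C \sqrt{|I|/c}$ in the metric above. So
  for $j \geq 1$ we get $|X_i| \leq C \, 1.8^{-j} \sqrt{c \,
    |g^j(X_i)|}$. In all cases $|X_i| \leq C u \, 1.7^{-i}$. Hence
  $|X_i|/|V_k| \leq \min \{1, C \, 1.7^{-i}/\lambda_k\}$, and we sum
  over $i$.
\end{proof}

\begin{lemma} \label{lem:floors}
  We have $\sum_k \sum_{j < t_k} |T^j(V_k)|^s < \infty$.
\end{lemma}

\begin{proof}
  Let $\Sigma_k$ be the supremum of $\sum_j |W_j|^s$ over all
  pull-backs $(W_j)$ of $V_k$ along orbits which end at their first
  visit to $V_k$. It is finite by Ma\~n\'e's theorem.

  Take an orbit up to its first visit to $V_{k+1}$, prolong it by the
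  central return, and pull back $U_{k+1}$ along the result. Mark the
  first visit to $U_{k+1}$, and the ends of all long and central
  returns to $U_{k+1}$. By Lemma~\ref{lem:nest}(i) and (ii), the
  pull-back of $U_{k+1}$ from one mark to the previous one has
  $\pi_{U_{k+1}} \leq 10 \sqrt{\lambda_k} \leq \frac12$. It has no
  fold, except between the last two marks.

  Let $W$ be the interval of our pull-back at a visit to $V_k$ other
  than the final time. This visit belongs to a $k$-cascade. Suppose
  that $i$ further cascades are completed before the next mark, and
  that this mark is followed by $j$ further marks. Let $X$ be the
  pull-back of the side from the end of the cascade, and $W'$ that of
  $U_{k+1}$ from the next mark. Then $|W| \leq 2^{-j} |W'|$. The $i$
  further cascades avoid $U_{k+1}$ and start in $V_k$, so each of them
  gives a factor $\lambda_k$ in \eqref{eq:nested}. So does the
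  inclusion $U_{k+1} \subset V_k$ at the mark. With at most one fold,
  we get $|W'| \leq 10 \lambda_k^{(i+1)/2} |X|$. The pair $(i,j)$
  determines the cascade, so Lemma~\ref{lem:cascade} gives
  \[
  \sum_W (|W|/|V_k|)^s \leq \omega_k := C \lambda_k^{s/2}
  \log(1/\lambda_k).
  \]

  Landing maps to $V_k$ extend diffeomorphically onto $U_k$, and so
  have bounded distortion. The piece of orbit which leads up to $W$
  therefore contributes at most $C \Sigma_k (|W|/|V_k|)^s$ to the sum
  of $s$-th powers. The piece which leads up to the final time
  contributes at most $\Sigma_k$. Hence $\Sigma_{k+1} \leq C \omega_k
  \Sigma_k$, and the floors of level $k+1$ contribute at most $C (1 +
  \omega_k) \Sigma_k$. Since $\omega_k \to 0$, the lemma follows.
\end{proof}

Let $Z_k$ be the union of the closed intervals which are concentric
with the floors of level $k$ and three times as long. Put
\[
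Z = \limsup_k Z_k \cup \bigcup_{n \geq 0} T^{-n} \{q, -b\}.
\]
By Lemma~\ref{lem:floors}, $\dimh Z \leq \frac12$ and $\sum_k |Z_k| <
\infty$.

\section{Proof of Lemmata~\ref{lem:sigmafinite} and \ref{lem:main}} \label{sec:lemmaproof}

Take a large $k_0$ and subtract it from all indices. Then $\lambda_k$
is below any prescribed absolute constant for $k \geq -1$, and
$\sum_{k \geq -1} |Z_k| < |A|$. Put $\varepsilon_k =
\lambda_{k-1}^{1/10}$.

\subsection{Definition of the moves}

The orbit of $x \in U_k$ up to its first visit $x'$ to $U_{k+1}$ or to
a long domain of $U_k$ is called the \emph{waiting part}. It may be
empty. It consists of short returns, and of $k$-cascades which avoid
$U_{k+1}$.

\begin{lemma} \label{lem:waiting}
  Let $B \ni x'$ be $U_{k+1}$ or an interval in a side of $U_k$. Its
  pull-back $B_0$ along the waiting part has no fold, and
  $\pi_{U_k}(B_0) \leq \pi_{U_k}(B)^{1/4}$. If $B = U_{k+1}$, then
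  $\pi_{U_k}(B_0) \leq \pi_{U_k}(B)$.
\end{lemma}

\begin{proof}
  Suppose that the waiting part is empty or ends with a short return,
  as it must if $B = U_{k+1}$. Then all of $U_k$ pulls back into $U_k$
  without folds, by Lemma~\ref{lem:nest}(i), and \eqref{eq:pull}
  applies. Otherwise the waiting part ends with a cascade, and $L_k
  \geq 2$. By Lemma~\ref{lem:nest}(i) and (iv), the pull-back of $B$
  along this cascade has no fold and has $\pi_{U_k} \leq C \lambda_k
  (\pi_{U_k}(B)/\lambda_k)^{1/4} \leq \pi_{U_k}(B)^{1/4}$. The first
  case applies to the rest of the waiting part.
\end{proof}

Let $\mathscr{O}$ be the finite set which consists of $\pm b$ and the
forward orbit of $\partial U_0$. The \emph{states of level $0$} are
the components of $[-b,b] \setminus \mathscr{O}$, one of which is
$U_0$. For $k \geq 1$, the only \emph{state of level $k$} is
$U_k$. From a point $x$ in a state we make a \emph{move}: we follow
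its orbit for some time and arrive in a new state. Each move has a
\emph{clock} $\tau$. The \emph{cylinder} of a sequence of moves is the
set of points which make these moves, and its clock is the sum of
their clocks.

\smallskip
\emph{From a state $P \neq U_0$ of level $0$.} Stop at the first $n
\geq 1$ such that either $T^n(x) \in U_0$, or the pull-back of the
level $0$ state containing $T^n(x)$ has $\pi_P \leq e^{-8}$. The new
state is the level $0$ state containing $T^n(x)$, and $\tau = 1$.

\emph{From $U_k$, when $x' \in U_{k+1}$.} Stop at $x'$, in the state
$U_{k+1}$. This is an \emph{up-move}, and $\tau = 0$.

\emph{From $U_0$, when $x'$ is in a long domain.} Stop at the first $n
\geq 1$ such that the pull-back to $x'$ of the level $0$ state
containing $T^n(x')$ has $\pi_{U_0} \leq e^{-8}$, and is disjoint from
$V_0$ and from the short domains. That state is the new one, and $\tau
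= 1$. By Lemma~\ref{lem:nest}(i) and (ii), we stop at the latest at
the end of the long return.

\emph{From $U_k$, $k \geq 1$, when $x'$ is in a long domain.} Follow
the $(k-1)$-cascade of $x'$ to $e = e_{k-1}(x')$, and put $v_{k-1} =
e_{k-1}(0)$. Let both $e$ and $v_{k-1}$ make moves, starting from the
state $U_{k-1}$. Stop when $e$ has completed a move which differs from
that of $v_{k-1}$, or which ends in the state $U_k$. The new state is
that of $e$, and $\tau$ is the total clock of the moves of $e$. All
but the last of these moves form the \emph{common part}.

\smallskip
The $n$ iterates in the first and the third rule are called an
\emph{elementary part}. Thus $\tau$ counts elementary parts. By
induction on $k$, the moves have the following two properties.
\begin{enumerate}
\item Up to a null set, each state is partitioned into intervals on
  which the move is the same, and each of them is mapped
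  diffeomorphically onto the new state. In $U_k$, each of them lies in
  $V_k$ or in a side.
\item The level increases only by up-moves. Starting below level $k$,
  the moves arrive in the state $U_k$ exactly at the first visit of
  the orbit to $U_k$.
\end{enumerate}
Indeed, (ii) holds since a move from $U_l$ never goes past a visit to
$U_{l+1}$ or past the end of its long return, and since a point of
$U_{l+1}$ in the state $U_l$ makes an up-move which takes no time. For
(i), consider the last rule. Let $D_k$ be the domain of first landing
in $U_k$ which contains $v_{k-1}$. The cylinder $\Gamma$ of the moves
of $e$ lies in a side of $U_{k-1}$, and it is either disjoint from
$D_k$ or equal to $D_k$. The pull-back of $\Gamma$ to $x'$ is disjoint
from $V_k$: in the first case because $e_{k-1}(V_k) \subset D_k$, and
in the second because it is the long domain of $x'$. So it has no
fold, and Lemma~\ref{lem:waiting} gives (i).

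The moves of $v_{k-1}$ are defined until it reaches $U_k$, since the
critical orbit never meets $\mathscr{O}$. Let $n_k$ be their total
clock, and put $n_0 = 0$. By induction, every move from $U_k$
satisfies
\begin{equation} \label{eq:crude}
  \tau \leq 1 + n_1 + \cdots + n_k.
\end{equation}

\subsection{Sizes of cylinders}

In this subsection and the next, $C$ denotes absolute constants. A
\emph{round} of level $k$ is a sequence of moves from $U_k$ which does
not begin with an up-move, and which ends when the state is $U_k$
again. It consists of a waiting part and one long return.

\begin{lemma} \label{lem:cylinders}
  Let $\gamma_k = 16^{-k}$ and $\kappa_k = Ck + \sum_{0 \leq l < k}
  \ell_l$. If $Q$ is the cylinder of a round of level $k$, and
  $\Gamma$ is any cylinder of moves which start from $U_k$ and are all
  made from levels at most $k$, then
  \[
  \pi_{U_k}(Q) \leq \min \bigl\{ \tfrac12, e^{-\gamma_k \tau(Q)}
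  \bigr\}, \qquad \pi_{U_k}(\Gamma) \leq e^{\kappa_k - \gamma_k
    \tau(\Gamma)}.
  \]
\end{lemma}

\begin{proof}
  Long domains have $\pi_{U_k} \leq 10 \sqrt{\lambda_{k-1}}$, so
  Lemma~\ref{lem:waiting} gives the bound $\frac12$. Consider a
  complete or incomplete round of level $0$. Its first elementary part
  gives a factor $e^{-8}$ in \eqref{eq:nested}, and so do the later
  ones, except possibly the last. So the cylinder at $x'$ has
  $\pi_{U_0} \leq e^{-4\tau}$, and Lemma~\ref{lem:waiting} gives the
  bound $e^{-\tau}$.

  Let $k \geq 1$. In a round of level $k$, the point $e$ makes rounds
  of level $k-1$ with total clock $\tau = \tau(Q)$, and then an
  up-move. By induction, Lemma~\ref{lem:waiting} and
  Lemma~\ref{lem:nest}(iii), the cylinder $D$ of these moves satisfies
  \begin{equation} \label{eq:landing}
    e^{\ell_{k-1}} \pi_{U_{k-1}}(D) \leq 10 \sqrt{\lambda_{k-1}} \,
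    e^{-\gamma_{k-1} \tau}.
  \end{equation}
  Pull $D$ back to $x'$, using Lemma~\ref{lem:nest}(iv) if $L_{k-1}
  \geq 2$ and \eqref{eq:pull} if $L_{k-1} = 1$. The result has
  $\pi_{U_k} \leq e^{-\gamma_{k-1} \tau/4}$, and
  Lemma~\ref{lem:waiting} gives the bound for $Q$.

  For an incomplete round, the same two steps and the bound for
  $\Gamma$ at level $k-1$ give $C e^{\ell_{k-1} + \kappa_{k-1} -
    \gamma_k \tau}$. A general $\Gamma$ consists of complete rounds,
  followed by at most one incomplete round or up-move, and we use
  \eqref{eq:nested}.
\end{proof}

\subsection{The expected cost}

Choose $x$ at random in a state, according to Lebesgue measure. Given
the moves made so far, the present position is distributed as the
image of Lebesgue measure under a diffeomorphic branch. By
\eqref{eq:nested} and \eqref{eq:pull}, the probability that it lies in
$B$, given that it lies in an interval $X \supset B$, is at most
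$\pi_X(B)$.

The \emph{cost} of a move is $1 + \tau$, to which we add $n_k$ if the
move is from $U_k$ and its waiting part (including $x'$) visits $V_k$.

\begin{lemma} \label{lem:step}
  Given any sequence of moves which ends in $U_k$, the next move
  \begin{enumerate}
  \item is an up-move with probability at most $u_k := 20
    \varepsilon_k e^{-\gamma_k n_k - \ell_k/2}$,
  \item lowers the level with probability at least $\frac12$, if $k
    \geq 1$,
  \item has expected cost at most $C \, 16^k (1 + \kappa_k) + \sum_{l
    < k} n_l$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $x$ be the present position. For an interval $\Gamma$ in a side
  of $U_{k-1}$ we claim that
  \begin{equation} \label{eq:exit}
    \Prob(e_{k-1}(x) \in \Gamma) \leq C \bigl( e^{\ell_{k-1}}
    \pi_{U_{k-1}}(\Gamma) \bigr)^{1/4}.
  \end{equation}
  If $L_{k-1} \geq 2$, this follows from Lemma~\ref{lem:nest}(iv). The
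  relevant intervals $X^+$ lie in $U_k$, and they cover each point at
  most twice, as one sees from the exit times. If $L_{k-1} = 1$, then
  at each step of the cascade, the image under $g_{k-1}$ lies in
  $\Gamma$ with probability at most $10 \pi_{U_{k-1}}(\Gamma)^{1/2}$
  and in $U_k$ with probability at most $\frac12$. This also gives
  \eqref{eq:exit}.

  If the waiting part visits $V_k$, then the first such visit is
  reached by short returns only, so $e_{k-1}(x) \in D_k$. By
  \eqref{eq:exit} and \eqref{eq:landing}, or by
  Lemma~\ref{lem:nest}(ii) and (iii) when $k = 0$,
  \begin{equation} \label{eq:central}
    \Prob(\text{the waiting part visits } V_k) \leq \varepsilon_k
    e^{-\gamma_k n_k}.
  \end{equation}
  This proves (i) if $L_k = 1$. If $L_k \geq 2$, each entry into $V_k$
  lies in $U_{k+1}$ with probability at most $10 e^{-\ell_k/2}$. If it
  does not, a new entry requires a short return after the cascade, and
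  so has probability at most $\frac12$ by \eqref{eq:central}. Summing
  a geometric series gives (i).

  For (ii), by \eqref{eq:central} it is enough to consider waiting
  parts with short returns only. If the level is not lowered, then for
  some $i \geq 0$ the point $e$ makes the same first $i$ rounds as
  $v_{k-1}$, and then an up-move. Let $\Gamma_i$ be the cylinder of
  these rounds, and let $\Gamma_0$ be the side containing $e$.

  An up-move from $U_{k-1}$ reaches $V_{k-1}$ by short returns. Let
  $X_* \supset V_{k-1}$ be the pull-back of a side of $U_{k-2}$ along
  the cascade of $0$. Then $\pi_{X_*}(V_{k-1}) \leq
  \varepsilon_{k-1}$. The interval $X_*$ meets no short domain, so its
  pull-backs by short returns are disjoint. Hence the points in
  question are covered by disjoint subintervals $X$ of $\Gamma_i$, in
  each of which they form a set with $\pi_X \leq
  \varepsilon_{k-1}$. Also $\pi_{\Gamma_1}(\Gamma_i) \leq 2^{1-i}$ for
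  $i \geq 1$. Pulling back to $x$ involves at most one fold, so the
  total probability is at most $C \sqrt{\varepsilon_{k-1}} \sum_i
  2^{-i/2}$. This proves (ii).

  For (iii), let $1 \leq t \leq n_k$, and let $\Gamma \supset D_k$ be
  the cylinder of the shortest sequence of moves of $v_{k-1}$ with
  clock at least $t$. If the common part has clock at least $t$, then
  $e_{k-1}(x) \in \Gamma$. Indeed, either $e_{k-1}(x) = e$, or the
  waiting part visits $V_k$ and $e_{k-1}(x) \in D_k$. By
  \eqref{eq:exit} and Lemma~\ref{lem:cylinders}, this has probability
  at most $C e^{(\kappa_k - \gamma_{k-1} t)/4}$. So the expected clock
  of the common part is at most $C \, 16^k (1 + \kappa_k)$. The last
  move of $e$ has clock at most $1 + \sum_{l < k} n_l$, by
  \eqref{eq:crude}. The extra cost $n_k$ contributes at most $16^k$,
  by \eqref{eq:central}.
\end{proof}

\begin{corollary} \label{cor:excursion}
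  Given any sequence of moves which ends at level $0$, the expected
  total cost until the next arrival at level $0$ is bounded by a
  constant.
\end{corollary}

\begin{proof}
  Truncate the excursion after a fixed large number of moves, and let
  $p_k$ be the expected number of moves from level $k$. The number of
  moves from $U_k$ which lower the level is at most the number of
  up-moves from $U_{k-1}$. Hence $p_k \leq 2 u_{k-1} p_{k-1}$, and
  \[
  p_k \leq \exp \Bigl( - \sum_{0 \leq l < k} (\gamma_l n_l + \ell_l/2)
  \Bigr) \prod_{0 \leq l < k} 40 \varepsilon_l.
  \]
  The exponential factor absorbs the terms $n_l$ and $\ell_l$ in
  Lemma~\ref{lem:step}(iii). The expected cost is therefore at most $C
  \sum_k (k+1) 16^k \prod_{0 \leq l < k} 40 \varepsilon_l < \infty$,
  whatever the truncation.
\end{proof}

\subsection{Conclusion of the proof}

Constants may now depend on $a$ and $k_0$. Let $J = U_1$. For $x \in
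J$, make moves from the state $U_0$ until the state is again $U_0$ and
the position is in $J$. This defines $F = T^R$. The branches of $F^j$
extend diffeomorphically onto $U_0$, so they have bounded distortion.

Consider any sequence of moves which ends at level $0$. With
probability at least $\frac12$, within two more moves made at level
$0$, we arrive in a state of level $0$ where the position has a
density bounded away from $0$ and $\infty$. Indeed, this is so after a
move from $P \neq U_0$ which stops because $\pi_P \leq e^{-8}$, and
after a move from $U_0$ whose waiting part avoids $V_0$. The Koebe
principle bounds the distortion up to the beginning of the elementary
part, and Ma\~n\'e's theorem bounds it during that part. From such a
density, $J$ is reached with probability bounded from below, in a
bounded number of moves.

So the number of visits to level $0$ before the return has finite
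expectation. By Corollary~\ref{cor:excursion}, $F$ is an induced map,
and the total cost of a return is integrable. By Birkhoff's theorem,
almost surely
\begin{equation} \label{eq:cost}
  \text{the total cost of the first $j$ returns is } O(j).
\end{equation}

Fix $\delta > 0$ and let $\Xi = \{\, y : \dist(y,\mathscr{O}) \geq
\delta \,\}$. An elementary part visits $\Xi$ a bounded number of
times. Indeed, if it lasts for $p$ iterates after such a visit, then
by Ma\~n\'e's theorem the pull-back to that visit is exponentially
small in $p$, and so is its Poincar\'e measure in its state. By
\eqref{eq:pull}, the stopping rule is met once $p$ exceeds a constant.

A time $n$ which is not in an elementary part lies in a waiting part
or in a cascade. Hence
\begin{equation} \label{eq:covered}
  T^{n-i}(x) \in V_k \qquad \text{for some } k \geq -1 \text{ and }
  0 \leq i < t_k \text{ with } i \leq n.
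\end{equation}
The set $Y = A \cap \Xi \setminus \bigcup_{k \geq -1} Z_k$ is
therefore visited only during elementary parts, and $\mu_F(Y) <
\infty$. Since $|Y| > 0$ for small $\delta$, this proves
Lemma~\ref{lem:sigmafinite}. By uniqueness, $\mu_F$ is a multiple of
$\mu$ for every large $k_0$.

Let $\Omega$ be the set of $y \notin \bigcup_{k \geq -1} Z_k$ with
$\dist(y,\mathscr{O}) > 2\delta$. Countably many choices of $k_0$ and
$\delta$ give sets which cover the complement of $Z$. Almost every
orbit enters $J$, so after a shift of time we may assume that $x \in
J$. Let $N_k$ be the time of its first visit to $V_k$. As the pairs
$(y_i,m_i)$ we take
\begin{itemize}
\item $(T^n(x), n)$, where $n$ is in an elementary part and $T^n(x)
  \in \Xi$,
\item $(T^i(0), N_k)$, where $k \geq 1$, the time $i < t_k$ is in an
  elementary part of the moves of $v_{k-1}$, and $T^i(0) \in \Xi$.
\end{itemize}
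For each $k$ there are $O(n_k)$ pairs of the second kind, and the cost
$n_k$ is charged at the first visit to $V_k$. By \eqref{eq:cost} and
\eqref{eq:birkhoff}, the number of pairs with $m_i \leq N$ is
$O(K(x,N))$.

Let $y \in \Omega$ and $|y - T^n(x)| < r_n$, with $n$ large. If $n$ is
in an elementary part, then $(T^n(x),n)$ is one of our
pairs. Otherwise take $k$ minimal in \eqref{eq:covered}. Since $y
\notin Z_k$, the floor $T^i(V_k)$ is shorter than $r_n$. As $n$ is
large, this forces $k \geq 1$, and it gives
\[
|y - T^i(0)| < 2 r_n \leq 2 r_{N_k}.
\]
In particular $T^i(0) \in \Xi$. Up to time $t_k$, all points of $V_k$
follow the same cascade and then the same moves. Since $k$ is minimal,
$i$ is therefore in an elementary part, and $(T^i(0),N_k)$ is one of
our pairs. A given floor is shorter than $r_n$ for only finitely many
$n$. So each $y \in E(x,r_n) \cap \Omega$ lies in infinitely many of
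the balls $B(y_i, 2r_{m_i})$. This proves Lemma~\ref{lem:main}.

\section{Proofs of the results on measure and dimension} \label{sec:theoremproofs}

We use two known results. Let $O$ be an open interval. The mass
transference principle \cite{bv} states that if $\limsup
B(z_n,\varphi(r_n))$ has full Lebesgue measure in $O$, then
$\mathscr{H}^\varphi(O \cap \limsup B(z_n,r_n)) =
\mathscr{H}^\varphi(O)$. If $\varphi(r) = r^s$, then under the same
assumption $\limsup B(z_n,r_n)$ belongs to Falconer's class
$\mathscr{G}^s$, localised to $O$ \cite{durand}. This class is closed
under countable intersections, and its members have Hausdorff
dimension at least $s$.

\begin{proof}[Proof of Theorem~\ref{the:measure}]
  In case (i), summation by parts gives $\sum_i \varphi(r_{m_i}) <
  \infty$ for the pairs in Lemma~\ref{lem:main}. Since $\varphi(4r)
  \leq 4\varphi(r)$, we get $\mathscr{H}^\varphi(E(x,r_n) \cap \Omega)
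  = 0$ for each $\Omega$.

  For (ii), by mass transference it suffices to show that if $r_n$ is
  $T$-divergent, then $E(x,r_n)$ has full measure in $A$ for almost
  every $x$. Let $F$ be the induced map of Section~\ref{sec:induced}
  or \ref{sec:lemmaproof}. Fix $y \in J$, and for $x \in J$ put
  \[
  \rho_j = r_{R_j(x)}, \qquad A_j = \{\, x : |F^j(x) - y| < \rho_j
  \,\}.
  \]
  By \eqref{eq:birkhoff}, $\sum \rho_j = \infty$ almost surely. On the
  domain of each branch of $F^j$, the number $\rho_j$ is constant and
  $A_j$ has probability comparable to $\rho_j$.

  Condition on a branch of $F^{j_0}$, with $j_0$ large. Let $\sigma$
  be the first $j$ with $\rho_{j_0} + \cdots + \rho_j \geq 1$, and let
  $X = \sum_{j=j_0}^\sigma 1_{A_j}$. Then $C^{-1} \leq \E X \leq
  C$. Let $l > j$. Within a branch of $F^j$, the set $A_j$ is an
  interval, so the branches of $F^l$ which meet it lie in it, with at
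  most two exceptions. These have relative measure at most $C
  \theta^{l-j}$ for some $\theta < 1$. Since $\rho_l \leq \rho_j$,
  \[
  \Prob(A_j \cap A_l \cap \{l \leq \sigma\}) \leq C \E (1_{A_j} \rho_l
  1_{l \leq \sigma}) + C \theta^{l-j} \E (\rho_j 1_{j \leq \sigma}).
  \]
  Summing over $l$ and then over $j$ gives $\E X^2 \leq C$. Hence
  $\Prob(X > 0) \geq c > 0$, uniformly in $j_0$ and in the branch. By
  L\'evy's zero--one law, almost every $x \in J$ lies in infinitely
  many $A_j$.

  By Fubini's theorem, $E(x,r_n)$ has full measure in $J$ for almost
  every $x \in J$. Shifts and constant multiples of $r_n$ are also
  $T$-divergent, so the same holds for almost every $x \in
  [-1,1]$. Finally, $T^i(E(x, 4^{-i} r_{n+i})) \subset E(x,r_n)$, and
  the sets $T^i(\overline{J})$ cover $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:dimension}]
  For almost every $x$ and all rational $t \in (0,\beta)$, the set
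  $E_t(x)$ has full measure in $A$. Then $E_\alpha(x)$ belongs to the
  class $\mathscr{G}^{\min\{1,t/\alpha\}}$ in each open interval of
  $A$, for all $\alpha > 0$. This gives the lower bound. For rational
  $\alpha \geq t > \beta$, Theorem~\ref{the:measure}(i) gives $\dimh
  (E_\alpha(x) \setminus Z) \leq t/\alpha$ for almost every $x$. The
  upper bound follows, since $E_\alpha(x)$ decreases with $\alpha$ and
  has dimension at most $1/\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
  For $a \in \mathscr{I}$ this follows from
  Theorem~\ref{the:dimension}. Otherwise, for almost every $x$, the
  set $E_1(x)$ lies in a periodic orbit or in a solenoidal
  attractor. The latter has Hausdorff dimension less than $1$, by a
  theorem of Graczyk and Kozlovski \cite{gk}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:acip}]
  If $\mu$ is finite, take $Y = A$. Then $T$-divergence is ordinary
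  divergence, so $\beta(a) = 1$ and Theorem~\ref{the:measure}(ii)
  applies. The convergent case follows from the obvious covers.

  If $\mu$ is infinite, then $K(x,N)/N \to 0$ almost everywhere. Choose
  $N_i \nearrow \infty$ such that, almost surely, $K(x,N_i) \leq
  2^{-i} N_i$ for large $i$. The sequence $r_n = \sum_{i : N_i \geq n}
  1/N_i$ is $T$-convergent, so $|E(x,r_n)| = 0$ almost surely,
  although $\sum r_n = \infty$.
\end{proof}

\section{Proof of Theorem~\ref{the:examples}} \label{sec:examples}

We use nested parameter intervals with long saddle-node cascades. For
constructions of this kind, see \cite{johnson, abj}.

\subsection{Choice of the parameter}

A \emph{window} of level $k$ is an open parameter interval on which
$U_k$, $V_k$ and a pair of return domains $\pm H_k$, compactly
contained in the sides, move continuously with constant return times,
and at whose ends $g_k(0)$ tends to the two different endpoints of
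$U_k$. We start from such a window, of some level $k_1$, around a
non-renormalisable parameter with recurrent critical point. It exists
by the phase--parameter relation for the principal nest, see
\cite{am}. We let $H_k$ lie in the side $S$ which is adjacent to
$g_k(\partial V_k)$.

Move the parameter from the end where $g_k(0)$ is close to
$g_k(\partial V_k)$, up to the first parameter $a_*$ at which $g_k$
has a fixed point. On the way, the exit time of $0$ goes from $1$ to
$\infty$. For each $L \geq 2$, the point $g_k^L(0)$ therefore crosses
$S$ on a parameter interval where the exit time is $L$. These
intervals tend to $a_*$ as $L \to \infty$.

The branch $H_k \to U_k$ pulls $H_k$, $U_{k+1}$ and $-H_k$ back to
three subintervals of $H_k$. Let $D'$ be the middle one, and $D''$ the
one nearest to $V_k$. For an integer $d \geq 0$, let $D \subset D''$
consist of the points whose returns to $U_k$ with numbers $2, \ldots,
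d+1$ lie in $H_k$, and whose next return lies in $U_{k+1}$. An
interval on which $g_k^L(0)$ crosses $D$ is a window of level $k+1$,
with $L_k = L$ and with $\pm H_{k+1}$ the two preimages of $D'$ under
$g_k^L$. It is compactly contained in the previous window.

Any sequences $L_k \geq 2$ and $d_k \geq 0$ thus give a parameter $a$
with infinitely many non-central returns. So $a \in \mathscr{I}$, and
$T_a$ is non-renormalisable, hence topologically mixing on
$[1-a,1]$. There are no short returns above level $k_1$. If $t_k'$ is
the return time of $H_k$, then
\begin{equation} \label{eq:times}
  t_{k+1} = L_k t_k + (d_k + 2) t_k', \qquad t_{k+1}' = L_k t_k + t_k'.
\end{equation}

\subsection{Geometry and times}

Let $\chi_k > 1$ be the absolute value of the multiplier of the fixed
point of $H_k \to U_k$, and let
\[
\eta_k = \min \{ \tfrac12, \delta_k, |H_k|, \dist(H_k, \partial S) \}.
\]
We write $u \approx w$ if $\eta_k^C \leq u/w \leq \eta_k^{-C}$ for an
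absolute constant $C$. Let $X_i \subset V_k$, $1 \leq i < L_k$, be the
pull-backs of $S$ by $g_k^i$ which lie on the same side of $0$ as $S$.

\begin{lemma} \label{lem:geometry}
  For large $k$ the following holds.
  \begin{enumerate}
  \item Points with $|x| < \delta_k/5$ have exit time at least $L_k -
    1$, and points with $|x| \geq 2\delta_k$ have exit time
    $O(\log(1/\delta_k))$.
  \item $|X_i| \geq \eta_k^C L_k^{-2}$ and $|X_{L_k-1}| \approx
    1$. The map $g_k^i \colon X_i \to S$ has distortion $\approx 1$.
  \item $\delta_{k+1} \approx \chi_k^{-d_k}$. The lengths of $U_{k+1}$
    and $H_{k+1}$, and the distance from $H_{k+1}$ to the boundary of
    its side, are $\approx 1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In the normalised coordinate, \eqref{eq:quadratic} and the absence
  of fixed points give $g(0) > \frac15$, and $g(z) \geq 1.9|z|$ for
  $|z| \geq 2$. This proves (i). If $\epsilon = \min (g(z) - z)$ is
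  small, the orbit of $0$ needs at least $c/\sqrt{\epsilon}$ steps to
  pass the point where the minimum is attained. Hence $\epsilon \geq c
  L_k^{-2}$. Also $g(z) - z \geq c$ on $[0,g(0)]$, and $g(0) \in
  X_{L_k-1}$. This gives the lengths in (ii).

  By Lemma~\ref{lem:nest}(v), the map $g_k^i|_{X_i}$ extends
  diffeomorphically onto the interval between $g_k^i(0)$ and $\partial
  U_{k-1}$. Since $v_k \in H_k$ and $|g_k'| \leq \eta_k^{-C}$, the
  points $g_k^i(0)$, $i < L_k$, are at distance at least $\eta_k^C$
  from $S$. The Koebe principle finishes the proof of (ii).

  By (ii), on $U_{k+1}$ we have $|e_k(x) - v_k| \approx x^2$ and
  $|e_k'| \leq \eta_k^{-C}$. Hence $|U_{k+1}| \approx 1$. By
  Lemma~\ref{lem:nest}(v), the branches on $\pm H_k$ have derivative
  $\approx 1$. So $|D'|$ and $\dist(D',D'')$ are $\approx 1$, and by
  the Koebe principle the landing map on $D$ has derivative $\approx
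  \chi_k^{d_k}$. This proves (iii).
\end{proof}

Let $F$ be the induced map of Section~\ref{sec:lemmaproof}. By
\eqref{eq:birkhoff}, $\beta(a) = \limsup \log j / \log R_j$. Suppose
that $\log(k/\delta_k) = o(\log L_k)$. By Lemma~\ref{lem:geometry}(i),
$R \geq L_k - 1$ on an interval of length $2\delta_k/5$. Hence $\int R
\, \mathrm{d}\nu = \infty$, and $\mu$ is infinite. Moreover, given the
past, each return has $R \geq L_k - 1$ with probability at least
$c\delta_k$. Chernoff's bound and the Borel--Cantelli lemma show that
almost surely $R_j \geq c' j \delta_k L_k$ for all large $k$ and all
$j \geq k^2/\delta_k$. Using this for $k^2/\delta_k \leq j <
(k+1)^2/\delta_{k+1}$, we obtain
\begin{equation} \label{eq:betaupper}
  \beta(a) \leq \limsup_{k \to \infty}
  \frac{\log(1/\delta_{k+1})}{\log(L_k/\delta_{k+1})}.
\end{equation}

We also need upper bounds on times. All returns of $0$ to $U_{k_1}$
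lie in $V_{k_1} \cup \pm H_{k_1}$, so the critical orbit avoids a
neighbourhood of $q$. By the Koebe principle, the set $\{\, x :
|T^n(x) - q| < n^{-2} \,\}$ has measure $O(n^{-2})$. An elementary
part spends all but a bounded number of its iterates near $q$. So,
almost surely, those which begin before time $N$ last $O(\log N)$
iterates.

A move from $U_l$ consists of a waiting part, which lasts at most $L_l
t_l \leq t_{l+1}$, of a cascade and a common part, which together last
at most $t_l$, and of one move from a lower level. Hence a move from a
level at most $k+1$, begun before time $N$, lasts at most
\begin{equation} \label{eq:duration}
  C t_{k+1} \bigl( k + \log(1/\delta_{k+1}) \bigr) + O(\log N),
\end{equation}
unless it is a move from $U_{k+1}$ which starts in $(-2\delta_{k+1},
2\delta_{k+1})$. For large $k$, only such moves can reach level $k+2$.

\subsection{Proof of (i)}

The numbers $\eta_k$ and $\chi_k$ are continuous at $a_*$. So we can
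choose $L_k$ large, and then $d_k$, such that on the new window
\[
k + t_k + t_k' + \frac{1}{\eta_k} \leq \log L_k, \qquad \biggl|
\frac{d_k \log \chi_k}{d_k \log \chi_k + \log L_k} - \beta \biggr| <
\frac1k.
\]
Then $\beta(a) \leq \beta$ by \eqref{eq:betaupper} and
Lemma~\ref{lem:geometry}(iii).

Suppose that $\beta > 0$, and put $j = \lfloor |U_{k+1}| / (k^2
\delta_{k+1}) \rfloor$. The expected number of moves in the first $j$
returns is $O(j)$. A move from $U_{k+1}$ starts in $(-2\delta_{k+1},
2\delta_{k+1})$ with probability $O(\delta_{k+1}/|U_{k+1}|)$. By the
Borel--Cantelli lemma, almost surely none of these moves does so when
$k$ is large. Now \eqref{eq:cost}, \eqref{eq:duration} and
\eqref{eq:times} give $R_j \leq (L_k/\delta_{k+1})^{1+o(1)}$. Since $j
= \delta_{k+1}^{-1+o(1)}$, we get $\beta(a) \geq \beta$.

\subsection{Proof of (ii)}

Take $d_k = 0$. By Lemma~\ref{lem:geometry}(iii), $\eta_{k+1} \geq
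\eta_k^{C_0}$ for large $k$, with an absolute constant $C_0$. Let $L_k
= 2^{M^k}$, where $M > C_0$ is an integer. Then $\log(1/\eta_{k+1}) =
o(\log L_k)$, and $\beta(a) = 0$ by \eqref{eq:betaupper}.

Let $V_k^+$ be the closed interval between $g_k(0)$ and the nearest
endpoint of $V_k$. The $X_i$ are disjoint. So for $k \geq k_2$, say,
we can choose at least $L_k/5$ pairwise non-consecutive indices $i \in
[2, L_k - 1]$ with $|X_{L_k-i}| \leq 4/L_k$. For these $i$, the maps
$g_k^i$ send $V_{k+1}^+$ into $X_{L_k-i} \subset V_k^+$. We have $|x|
\geq \delta_{k+1}/5$ on $V_{k+1}^+$. By Lemma~\ref{lem:geometry}(ii),
the derivatives of these maps therefore lie between $L_k^{-3}$ and
$L_k^{-1/2}$ in absolute value, and their images are
$L_k^{-3}$-separated.

The intervals $g_{k_2}^{i_{k_2}} \circ \cdots \circ g_k^{i_k}
(V_{k+1}^+)$ thus define a Cantor set $\Lambda$. Give equal mass to
the intervals of each generation. A ball of radius $r$, with $\prod_{l
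  \leq k} L_l^{-3} \leq r < \prod_{l < k} L_l^{-3}$, has mass at most
$C \prod_{l < k} (5/L_l) \leq C r^c$, where the products start at $l =
k_2$ and $c = c(M) > 0$. Hence $\dimh \Lambda > 0$.

Given the past, each return visits $V_{k+1}$ with probability at least
$c\delta_{k+1}$. So almost surely, for large $k$, the first visit
occurs within $k^2/\delta_{k+1}$ returns. By \eqref{eq:cost},
\eqref{eq:duration} and \eqref{eq:times}, its time $N$ satisfies $\log
N = O(M^k)$. Every $y \in \Lambda$ lies in an interval $T^i(
\overline{V}_{k+1})$, where $i = \sum_l i_l t_l$ and $\log i =
O(M^k)$. By the same derivative bounds, this interval has length at
most $2L_k^{-1/2}$. Therefore
\[
|T^{N+i}(x) - y| \leq 2 L_k^{-1/2} < (N+i)^{-\alpha}
\]
for large $k$, if $\alpha > 0$ is small enough in terms of $M$. Thus
$\Lambda \subset E_\alpha(x)$ for almost every $x$, which finishes the
proof.

\end{document}
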